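# A short proof of the structure theorem for approximate lattices in linear groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Machado classified approximate lattices in $S$-adic linear groups by cocycles and quasi-cocycles of rank one lattices. We give a much shorter proof. The main point is that induced quasi-cocycles need only be bounded in probability, so no distortion or integrability estimates are needed.

## 1. Introduction

For subsets of a group, write $A\prec B$ if $A\subset FB$ with $F$ finite. Write $A\sim B$ (*commensurable*) if also $B\prec A$, and let $\operatorname{Comm}$ denote the commensurator. An *approximate subgroup* is a symmetric set $X\ni1$ with $X^2\prec X$. In a locally compact group $G$, it is an *approximate lattice* if it is uniformly discrete and $G=X\mathcal F$ for some $\mathcal F$ of finite measure.

A *cut-and-project scheme* $(G,H,\Gamma)$ is a lattice $\Gamma<G\times H$ projecting injectively to $G$ and densely to $H$. Its *model sets* are the projections to $G$ of $\Gamma\cap(G\times\Omega)$, for relatively compact symmetric identity neighbourhoods $\Omega$. An approximate lattice is *laminar* if it is commensurable with a model set.

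Meyer [Me] proved that approximate lattices in abelian groups are laminar, and Björklund and Hartnick [BH] asked about other groups. Machado [M1] treated amenable groups. Hrushovski [H] treated semisimple groups and found non-laminar examples. The structure theorem for linear groups is due to Machado [M, Theorem 1.2], and I know of no other proof of it.

### The theorem

Let $G=\prod_{v\in S}\mathbf G_v(\mathbb Q_v)$, with $S\ni\infty$ finite and each $\mathbf G_v$ a connected linear algebraic group, possibly trivial. Algebraic notions are taken place by place, and Levi subgroups are semisimple. Let $R$ be the radical, $Z$ the centre of $R$, and $p:G\to G_s=G/R$ the projection. Fix a Zariski-dense approximate lattice $\Lambda\subset G$ and put
$$\Lambda_s=p(\Lambda),\qquad \Lambda_r=\Lambda^2\cap R,\qquad \Gamma_s=\langle\Lambda_s\rangle .$$

Consider the quotients of $G_s$ of $S$-rank one in which $\Lambda_s$ maps into a lattice. Let $J$ be the Zariski identity component of the intersection of their kernels. Put
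$$\pi:G_s\to G_s/J,\qquad \Gamma_1=\pi(\Gamma_s),\qquad Z_1=Z^J .$$

An *extension* is an approximate lattice $X\subset G$ with $p(X)\sim\Lambda_s$ and $X^2\cap R\sim\Lambda_r$. It *splits* if $X^2\cap L$ is an approximate lattice in some Levi subgroup $L$. It is *full* if it is commensurable with an extension whose projection contains $\Lambda_s$. This is equivalent to $p(\operatorname{Comm}X)\supset\Gamma_s$, since one may adjoin to $X$ finitely many elements of its commensurator. Let $\operatorname{Ext}$ be the set of full extensions modulo commensurability and conjugation by $R$.

For a map $q$ into a module, put $dq(\gamma,\gamma')=q(\gamma\gamma')-q(\gamma)-\gamma q(\gamma')$. Let $\widetilde{QC}(\Gamma_1;V)$ be the group of maps $q:\Gamma_1\to V$ with $dq$ bounded, modulo bounded maps.

In §6 we construct an explicit $\Gamma_1$-equivariant scheme $(Z_1,V,\Delta)$ whose model sets are commensurable with $\Lambda_r\cap Z_1$. Here $V=V_\infty\times V_f\times D$, with $V_\infty$ Euclidean, $V_f$ finite-adelic and $D$ discrete. Put $V_{\mathbb R}=V_\infty\times(D\otimes\mathbb R)$. Its bounded sets are the bounded subsets of finite-dimensional subspaces.

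**Theorem 1 (Machado).**

1. There is a natural bijection
$$\Phi:\bigl(H^1(\Gamma_1;Z_1)\times\widetilde{QC}(\Gamma_1;V)\bigr)/H^1(\Gamma_1;\Delta)\longrightarrow \operatorname{Ext},$$
where $H^1(\Gamma_1;\Delta)$ is mapped in antidiagonally.
2. $\Phi(\alpha)$ is laminar if and only if $d\alpha$ vanishes in $H^2_b(\Gamma_1;V_{\mathbb R})$.
3. $\Phi(\alpha)$ splits if and only if $\alpha=0$.
4. Every extension becomes full when $\Lambda$ is replaced by a suitable commensurable approximate lattice. Thus (1)–(3) describe all extensions.

In particular, if there is no rank one quotient as above, then $\Lambda$ is laminar and splits.

Three details differ from the wording in [M]: fullness, conjugation by $R$, and real coefficients in (2). Section 8 shows that each is necessary.

### What is new

The theorem is Machado's. The new contribution is the proof, which uses no result proved in [M].

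* **Vanishing in higher rank (§3).** The proof in [M] extends the Lubotzky–Mozes–Raghunathan theorem to approximate lattices. It then uses integrable fundamental domains, $L^p$-induction for $p<1$, and transverse measures. We replace all of this by one tightness argument. It treats uniform and non-uniform cases alike, and includes the lattice case that [M] quotes from Burger and Monod.
* **Reduction to $Z$ (§5).** One rational Levi decomposition and a pigeonhole argument suffice.
* **Laminarity (§7).** One invariant mean replaces the uniqueness theory of quasi-models.

Playing commuting subgroups against a spectral gap comes from [BM] and [M]. Obtaining rationality from the action on the radical follows [M, M2]. The random walk in §3 is modelled on Ozawa [O], who builds on Kaimanovich and Willis, and who avoided integrability for lattices in $\mathrm{SL}_n$ by using positive definite kernels.

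## 2. Background

### Quoted results

Besides standard facts on algebraic and arithmetic groups [PR, Mar], we use the following. Each is also an input to [M].

**(Q1) Laminarity** [M1, §1]. For an approximate subgroup $X$ of any group, the following are equivalent.

* There is a *chain* of approximate subgroups $X_n\sim X$ with $X_{n+1}^2\subset X_n$.
* Some approximate subgroup $X'\sim X$ has a *model*. This is a homomorphism $f$ from $\langle X'\rangle$ to a locally compact group such that $B\prec X$ exactly when $f(B)$ is relatively compact.

For approximate lattices these conditions are equivalent to laminarity, and we use them as the definition in general. Chains show that laminarity passes to homomorphic images, to preimages of $X^2$, and to products of commuting sets.

Approximate lattices in amenable groups are laminar. In abelian groups, $H$ can be taken Euclidean [Me].

**(Q2) Intersections.** $\Lambda^2$ meets $R$ and $[G,R]$ in relatively dense subsets [M2, Prop. 1.2]. The set $\Lambda_s$ is an approximate lattice, and so is any approximate subgroup $X$ with $p(X)\sim\Lambda_s$ and $X^2\cap R\sim\Lambda_r$ [M1, §6]. Nested approximate lattices are commensurable [H, Lemma A.4].

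**(Q3) Meyer's theorem for unipotent groups** [M2, Prop. 1.1, in adelic form]. Let $N$ be an approximate lattice in a unipotent $S$-adic group $U$. There are a unipotent $\mathbb Q$-group $\mathbf U$ and a decomposition $\mathbf U(\mathbb A)=U\times U^*$, algebraic at each place, such that $(U,U^*,\mathbf U(\mathbb Q))$ is a scheme with model sets commensurable with $N$. Continuous automorphisms of $U$ commensurating $N$ come from $\mathbb Q$-automorphisms of $\mathbf U$ preserving both factors.

For the remaining statements, let $\mathbf H$ be a simply connected, absolutely almost simple group over a number field $K$. Let $T$ be a nonempty finite set of places where $\mathbf H$ is isotropic, and let $P=\prod_{w\in T}\mathbf H(K_w)$. A subset of $\mathbf H(K)$ is *bounded* if it is relatively compact in $\mathbf H(\mathbb A_K^T)$.

A *higher-rank group* is a $T'$-arithmetic subgroup $\Gamma<\mathbf H(K)$. Here $T'\supset T$ is a finite set of isotropic places, containing all archimedean isotropic ones, of total rank at least two.

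Let $Q$ be the closure of such a $\Gamma$ in $\mathbf H(\mathbb A_K^T)$. By strong approximation, $Q$ is open and contains $\mathbf H(K_w)$ for $w\in T'\setminus T$. The space $\mathcal X=\Gamma\backslash(P\times Q)$ is a finite cover of $\mathbf H(K)\backslash\mathbf H(\mathbb A_K)$. Let $m$ be its invariant probability measure.

**(Q4) Arithmeticity** [H, Theorem 7.4], [Mar, Ch. IX]. An approximate lattice in a product of noncompact adjoint simple groups over local fields of characteristic zero is commensurable with a product $\prod M_i$, for a decomposition $\prod P_i$ of the group. Each $M_i$ is a lattice in a rank one simple group, or is *arithmetic*. The latter means that $P_i$ is the adjoint group of some $P$, and $M_i$ is the image of $\mathbf H(K)\cap\Omega$ for a compact identity neighbourhood $\Omega\subset\mathbf H(\mathbb A_K^T)$.

A rank one lattice with non-discrete commensurator is commensurable with an arithmetic one, and its commensurator is $\mathbf H^{\rm ad}(K)$.

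**(Q5) Superrigidity** [Mar, Introduction, Theorem (6)]. Every finite-dimensional representation of a higher-rank group in characteristic zero agrees, on a finite index subgroup, with an algebraic representation of $\operatorname{Res}_{K/\mathbb Q}\mathbf H$ over the same field. Hence such representations are semisimple and have $H^1=0$.

**(Q6) Spectral gap.** For $w\in T'$, no closed non-amenable subgroup of $\mathbf H(K_w)$ has almost invariant vectors in $L^2_0(\mathcal X)$.

On the adelic quotient this holds because a tensor power of $L_0^2$ is tempered ([C]; see [EMV, §6]). The subgroup is ergodic on $\mathcal X$ by strong approximation and Howe–Moore, so the gap passes to this finite cover [KM, Lemma 3.1].

### Elementary facts

**(E1)** If $A\prec B_j$ for finitely many $j$, then $A\prec\bigcap B_j^{-1}B_j$, by pigeonhole. If $A\cdot x$ is finite, then $A\prec\operatorname{Stab}(x)$. To *shrink* $X$ is to replace it by a commensurable set obtained in this way. Zariski density is invariant under commensurability.

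**(E2)** Call $A$ *$X$-bounded* if $A\subset\operatorname{Comm}X$ and $A\prec X$. Such sets are stable under products and inverses. If $X$ is an approximate lattice, they are locally finite. In that case, if a symmetric $X$-bounded set $A$ is relatively dense in a closed subgroup $H$, then $X^n\cap H\prec A$. Indeed, write $x=ak$ with $k$ in a compact set; then $k$ takes finitely many values.

**(E3)** Let $X\prec X'$ be approximate subgroups and $f$ a homomorphism. If $f(X')\prec f(X)$ and $X'^2\cap\ker f\prec X$, then $X\sim X'$. Indeed, after shrinking $X$ we have $X'\subset F(X'^n\cap\ker f)X$.

**(E4)** Let $\Theta$ be Zariski-dense in a semisimple group acting algebraically on a vector group $M=\prod M_v$. Suppose $\Theta$ preserves a finite-dimensional $\mathbb Q$-subspace spanning $M$ over $\prod\mathbb Q_v$. Then the image of $\mathbb Q\Theta$ in $\operatorname{End}M$ is a finite-dimensional semisimple algebra. Indeed, its radical spans a nilpotent ideal in the $\mathbb Q_v$-span of $\Theta$ in $\operatorname{End}M_v$, which is semisimple.

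## 3. The vanishing theorem

**Theorem 2.** Let $\Gamma$ be a higher-rank group, and let $Q$ act continuously on a second countable locally compact abelian group $V$. For each $w\in T'\setminus T$, assume there is a $Q$-invariant decomposition $V=V'\times V''$ such that $\mathbf H(K_w)$ acts trivially on $V'$, while $V''$ is an algebraic representation of $\mathbf H(K_w)$ over $\mathbb Q_v$, $w\mid v$, without nonzero fixed vectors.

If $q:\Gamma\to V$ and $dq$ is bounded on bounded sets, then $q$ is bounded on bounded sets.

A family of random variables is *tight* if, for every $\varepsilon>0$, one compact set contains each of them with probability at least $1-\varepsilon$. Sums of tight families are tight.

**Lemma 3.** Let a locally compact group $H$ act on $(\mathcal X,m)$ and on $V$. Let $f_j:\mathcal X\to V$ be measurable, and suppose that for each $h\in H$ the family $hf_j(xh)-f_j(x)$ is tight.

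(a) If $H$ has a spectral gap on $\mathcal X$ and acts trivially on $V$, then $(f_j-v_j)$ is tight for suitable constants $v_j$.

(b) If $V$ is an algebraic representation over a local field $k$, and the one-parameter unipotent subgroups of $H$ have no common nonzero fixed vector, then $(f_j)$ is tight.

*Proof.* (a) Let $\nu_j$ be the law of $f_j(x)-f_j(y)$ for independent $x,y$. Then $\hat\nu_j(\chi)=|\int\chi\circ f_j\,dm|^2$. If $\chi_n\to1$ in $\hat V$, then for any indices $j_n$ the functions $\chi_n\circ f_{j_n}$ are asymptotically $H$-invariant. They are therefore asymptotically constant, and $\hat\nu_{j_n}(\chi_n)\to1$.

So, given $\varepsilon$, all $\hat\nu_j$ exceed $1-\varepsilon$ on one compact neighbourhood $O$ of $1$. As in Lévy's continuity theorem, let $u(v)$ be the average of $\operatorname{Re}\chi(v)$ over $\chi\in O$. Then $u\le1$ and $\int u\,d\nu_j\ge1-\varepsilon$, while $u\le1/2$ outside a compact set by Riemann–Lebesgue. Thus $(\nu_j)$ is tight.

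Choose a compact $\Omega_0$ with $\nu_j(\Omega_0)>1/2$ for all $j$. By Fubini there are $v_j$ with $m(f_j-v_j\in\Omega_0)>1/2$. Then $m(f_j-v_j\notin\Omega+\Omega_0)\le2\nu_j(V\setminus\Omega)$ for every compact $\Omega$.

(b) Otherwise, along a sequence, the laws of $f_j$ converge on $\mathbb P(V\oplus k)=V\sqcup\mathbb P(V)$ to a measure with nonzero restriction $\nu$ to $\mathbb P(V)$. Adding a tight family does not change this restriction, so $\nu$ is $H$-invariant.

Now use Furstenberg's argument [F]. Under a one-parameter unipotent group $u_t$, each point of $\mathbb P(V)$ converges to a fixed point as $|t|\to\infty$. So $\nu$ is supported on lines fixed by all such groups, and there are none. ∎

*Proof of Theorem 2.*

**Step 1: induction.** Let $P$ act trivially on $V$, and fix a compact identity neighbourhood $\Omega\subset Q$. Since $\Gamma$ is dense in $Q$, there is a Borel section $s:\mathcal X\to P\times\Omega$. For $g\in P\times Q$ put
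$$\omega(x,g)=s(x)\,g\,s(xg)^{-1}\in\Gamma,\qquad c(x,g)=s(x)^{-1}q(\omega(x,g)).$$
The $Q$-component of $\omega(x,g)$ lies in $\Omega g_Q\Omega^{-1}$. Hence
$$c(x,gg')\approx c(x,g)+g\,c(xg,g'),\tag{1}$$
with error in a compact set depending only on $g_Q$ and $g'_Q$.

Call $B\subset P$ *tame* if $(c(\cdot,g))_{g\in B}$ is tight, and *nearly tame* if this holds after subtracting constants. By (1), both properties are stable under products. Compact sets are tame, because $s(x)$ and $s(xg)$ have a fixed law and $\Gamma$ is discrete.

**Step 2: $P$ is tame.** If $h$ commutes with $g\in P$, then (1) gives
$$h\,c(xh,g)-c(x,g)\approx c(xg,h)-c(x,h).$$
For fixed $h$, each term on the right has a law independent of $g$. So the left side is tight as $g$ varies, and Lemma 3 applies.

Let $A$ be a maximal split torus of $P$. We claim that $A$ is nearly tame.

* If $P$ has rank one, choose $w\in T'\setminus T$. Apply Lemma 3 to $H=\mathbf H(K_w)$, which commutes with $P$, using (a) on $V'$ and (b) on $V''$.
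* Otherwise, for each root $\beta$, the group $\ker\beta\subset A$ commutes with the non-amenable group generated by the root groups of $\pm\beta$. It is nearly tame by (Q6) and Lemma 3(a). The kernels of two non-proportional roots have cocompact product in $A$.

By (1), $c(xa,a^{-1})\approx-c(x,a)$, so the constants for $a$ and $a^{-1}$ cancel up to a bounded error. Thus $\{ana^{-1}n^{-1}:a\in A\}$ is tame for every $n\in P$. As $n$ runs over representatives of the Weyl group, the product of these sets is a cocompact subgroup of $A$. By the Cartan decomposition, $P$ is tame.

**Step 3: return to $\Gamma$.** Let $\lambda$ range over a bounded subset of $\Gamma$. Choose independently and uniformly $u,u'$ in a fixed compact identity neighbourhood of $P$, and $h\in\Omega$. Put
$$x=\Gamma(u,h),\qquad g=u^{-1}\lambda_Pu'\in P,\qquad\text{so that}\quad xg=\Gamma(u',\lambda_Q^{-1}h).$$
The laws of $x$ and $xg$ are at most $Cm$, with $C$ independent of $\lambda$. Moreover $\omega(x,g)=\gamma\lambda\gamma'$, where
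$$\gamma=s(x)(u,h)^{-1},\qquad\gamma'=(u',\lambda_Q^{-1}h)\,s(xg)^{-1}$$
are tight in $\Gamma$, uniformly in $\lambda$.

It suffices to show that $c(x,g)$ is tight uniformly in $\lambda$. For then, with positive probability, $\gamma,\gamma'$ lie in a fixed finite set and $q(\gamma\lambda\gamma')$ lies in a fixed compact set. This bounds $q(\lambda)$.

We insert the step $(x,g)$ into a long random walk. Let $\mu$ be a probability measure on $P$ equivalent to Haar measure, and let $\phi$ be the density of $(x,g)$ with respect to $m\otimes\mu$. Take $x_0$ of law $m$ and independent $g_1,g_2,\dots$ of law $\mu$, and put $x_k=x_{k-1}g_k$.

Since $P$ is ergodic on $\mathcal X$, Kakutani's random ergodic theorem gives
$$\phi_n:=\frac1n\sum_{k=1}^n\phi(x_{k-1},g_k)\longrightarrow1\quad\text{in }L^1.$$
Given $\varepsilon$, choose a compact $\Omega'\subset V$ with $m(c(\cdot,g')\notin\Omega')<\varepsilon$ for all $g'\in P$. Choose $n$ with $\|\phi_n-1\|_1<\varepsilon$.

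Now choose $k\le n$ uniformly and reweight the probability by $\phi(x_{k-1},g_k)$. Then $(x_{k-1},g_k)$ has the law of $(x,g)$, and the following hold.

* $c(x_0,g_1\cdots g_n)\notin\Omega'$ with probability at most $2\varepsilon$, since the whole path has density $\phi_n$.
* $c(x_0,g_1\cdots g_{k-1})\notin\Omega'$ with probability at most $C\varepsilon$, since $\int\phi(\cdot,g')\,d\mu(g')\le C$.
* $c(x_k,g_{k+1}\cdots g_n)\notin\Omega'$ with probability at most $C\varepsilon$, since $x_k$ has law at most $Cm$ and is independent of the later steps.

By (1), $c(x_{k-1},g_k)$ lies within a fixed compact set of $\Omega'-\Omega'-\Omega'$ with probability at least $1-(2C+2)\varepsilon$. This bound is independent of $\lambda$. ∎

## 4. The semisimple quotient

Call a subset of $\Gamma_s$ *bounded* if it is $\Lambda_s$-bounded.

**Lemma 4.** Up to finite index, $G_s$ is an almost direct product of Zariski-connected normal subgroups $G_i$. The sets $\Lambda_i=\Lambda_s^2\cap G_i$ are laminar and Zariski-dense in $G_i$, and $\Lambda_s\sim\prod\Lambda_i$. Each factor has one of two types.

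I. $G_i$ has rank one and $\Gamma_s\cap G_i$ is a lattice commensurable with $\Lambda_i$.

II. A higher-rank group $\Gamma^i$ embeds in $\Gamma_s\cap G_i$, with $\Lambda_i\prec\Gamma^i$, and the two notions of bounded subset of $\Gamma^i$ agree.

The group $J$ is the product of the factors of type II.

*Proof.* Let $\nu$ be the projection to the noncompact adjoint factors. An element of $\Gamma_s\cap\ker\nu$ has finitely many $\Lambda_s$-conjugates, so it is central by density. Thus $\nu|_{\Gamma_s}$ has finite kernel.

Apply (Q4) to $\nu(\Lambda_s)$, and let $G_i$ be the identity component of the Zariski closure of $\Gamma_s\cap\nu^{-1}(P_i)$. These groups are normal and commute, and $\nu(\Lambda_i)\sim M_i$. So $\Lambda_s\sim\prod\Lambda_i$, and density of $\Lambda_s$ gives the first assertions.

If $G_i$ has rank one and $\Gamma_s\cap G_i$ is discrete, we have type I by (Q2). Suppose not. By (Q4) we may take $M_i$ arithmetic. Let $\Gamma^*\subset\mathbf H(K)$ be the preimage of $\nu(\Gamma_s\cap G_i)$. Finitely many of its cosets cover $\mathbf H(K)\cap\Omega$. By strong approximation, its closure $Q^*$ in $\mathbf H(\mathbb A_K^T)$ is open, and $\Gamma^*$ has finite index in $\mathbf H(K)\cap Q^*$.

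So $\Gamma^*$ contains a higher-rank group, unless $P_i$ has rank one and $Q^*$ contains no isotropic $\mathbf H(K_w)$. We rule out this exception. Proper open subgroups of $\mathbf H(K_w)$ are compact, by a theorem of Tits [P]. Hence each $Q^*\cap\mathbf H(K_w)$ would be compact, and maximal compact for almost all $w$. As $Q^*$ normalises these groups, it would be compact. Then $\Gamma^*$ would be a lattice in $P$ normalised by $\nu(\Gamma_s\cap G_i)\subset\mathbf H^{\rm ad}(K)$. Normalisers of Zariski-dense lattices are discrete, so we would have type I.

Higher-rank groups are finitely generated. By Selberg's lemma, a finite index subgroup therefore lifts through the finite kernel of $\nu$. This gives type II.

Finally, the projection of $\Gamma_s$ to a factor of type I normalises a Zariski-dense lattice, so it is a lattice. Conversely, consider a rank one quotient in which $\Gamma_s$ is discrete. By density it kills every $G_j$ with compact image. The remaining factor has type I, since an arithmetic $M_i$ has no discrete projection to a proper nontrivial factor of $P_i$. ∎

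Let $\Gamma_I$ be the product of the lattices of type I. Let $\Gamma_J=\prod\Gamma^i$ and $\Lambda_J=\prod\Lambda_i$, over the factors of type II. Then $\Lambda_s\sim\Gamma_I\Lambda_J$, and $\pi(\Gamma_I)$ has finite index in the finitely generated lattice $\Gamma_1$. In particular, $\Gamma_s\to\Gamma_1$ has a set-theoretic section $t$ with bounded image.

## 5. Reduction to the centre of the radical

Write ${}^gx=gxg^{-1}$ and $[g,x]={}^gx\,x^{-1}$. Apply (Q3) to $U=[G,R]$ and $N=\Lambda^2\cap U$, and let $U_{\mathbb Q}\subset U$ be the image of $\mathbf U(\mathbb Q)$. A subset of $U_{\mathbb Q}$ is *bounded* if it is relatively compact in $U^*$.

Let $X$ be an extension. It conjugates $X^4\cap U_{\mathbb Q}$, which is dense in an identity neighbourhood of $U^*$, into a bounded set. Automorphisms are linear in logarithmic coordinates. Therefore
$$X\text{ acts on }U^*\text{ through a relatively compact set of automorphisms.}\tag{2}$$
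In particular, $[X,u]$ is bounded for $u\in U_{\mathbb Q}$, so $U_{\mathbb Q}\subset\operatorname{Comm}X$.

For $e\in\langle X\rangle\cap R$ we have $[X,e]\prec N$, so the coset $U_{\mathbb Q}e$ has finitely many $X$-conjugates. Thus, for finite $E\subset\langle X\rangle\cap R$,
$$X\text{ can be shrunk to a set }X'\text{ with }[\langle X'\rangle,E]\subset U_{\mathbb Q}.\tag{3}$$

Let $R_0$ be the smallest algebraic subgroup with $\Lambda_r\prec R_0$, and put $C=C_R(R_0)$. The group $R_0$ is normal in $G$, by density of $\Lambda$. It is cocompact in $R$, so it contains the unipotent radical. Hence $C$ is abelian and normal. Every subset of $R$ commensurable with $\Lambda_r$ contains a finite $E$ with $C_R(E)\subset C$. We shall see that $C=Z$.

**Lemma 5.** Let $X$ be an extension and $E\subset\langle X\rangle$ finite.

(a) $X^2\cap C_R(E)$ is relatively dense in $C_R(E)$.

(b) Suppose $C_R(E)\subset C$. If $B\subset G$ is symmetric, $p(B)\subset p(X)^n$, and $[B,E]$ is a bounded subset of $U_{\mathbb Q}$, then $B\prec XC$.

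(c) Every extension $X'$ satisfies $X'\prec XC$.

*Proof.* Suppose $A\subset R$ and $\{{}^ae:a\in A,\ e\in E\}$ is $X$-bounded. Write $a=yk$, with $y\in X^2\cap R$ and $k$ in a fixed compact set. The elements ${}^ke=y^{-1}({}^ae)y$ lie in both a compact set and an $X$-bounded set. So $k$ lies in finitely many cosets of $C_R(E)$. Choosing one $a$ for each coset gives
$$A\subset(X^4\cap R)\,A_0\,\Omega,\qquad A_0\subset A\text{ finite},\quad\Omega\subset C_R(E)\text{ compact}.$$

For (a), take $A=C_R(E)$. For (b), take $A=X^nB\cap R$. This gives $B\subset X^{n+4}A_0C$, and we invert. For (c), choose $E\subset X^2\cap X'^2\cap R$ with $C_R(E)\subset C$. By (3) and (E1), $X'$ shrinks to a set $B$ satisfying (b). ∎

For a Levi subgroup $L$, put $\Lambda_L=L\cap p^{-1}(\Lambda_s^2)$. The map $L\to G_s$ has finite kernel and finite index image, so $p(\Lambda_L)\sim\Lambda_s$. Call $L$ *adapted* if $\Lambda_L\prec\Lambda C$.

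**Proposition 6.** Adapted Levi subgroups exist, and $C=Z$. Any two adapted Levi subgroups are conjugate under $U_{\mathbb Q}Z$.

*Proof.* **Existence.** Choose a finite $E\subset\Lambda_r$ with $C_R(E)\subset C$, and shrink $\Lambda$ to $\Lambda'$ as in (3). Conjugation on $U$ and on the cosets $Ue$ is affine: ${}^g(ue)={}^gu\,[g,e]\,e$. It defines an algebraic homomorphism
$$\rho:G\to\operatorname{Aut}(U)\ltimes U^E .$$
On $\langle\Lambda'\rangle$ this lifts to a homomorphism $\tilde\rho$ into $(\operatorname{Aut}\mathbf U\ltimes\mathbf U^E)(\mathbb Q)$. Let $\mathbf M$ be the Zariski closure of the image. After shrinking $\Lambda'$, it is connected.

The group $\mathbf M(\mathbb A)$ respects the decomposition $U\times U^*$. Let $\phi$ and $\phi^*$ be its affine actions on the two factors. Then $\phi\tilde\rho=\rho$. By (2) and boundedness of $[\Lambda',E]$, the set $\phi^*\tilde\rho(\Lambda')$ is relatively compact.

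Let $\mathbf S$ be a Levi $\mathbb Q$-subgroup of $\mathbf M$. By density, $\phi(\mathbf M)=\rho(\mathbf G_v)$ at each $v\in S$. So there is a Levi subgroup $L$ of $G$ with $\phi(\mathbf S)=\rho(\mathbf L_v)$ for all $v$.

The group $\tilde\rho\langle\Lambda'\rangle$ lies in some $\mathbf M(\mathbb Z[1/n])$, and isogenies preserve $S$-arithmetic groups up to finite index. So for $\lambda$ in a finite index subgroup of $\langle\Lambda'\rangle$, there are $s\in\mathbf S(\mathbb Q)$ and $l\in L$ with
$$s\equiv\tilde\rho(\lambda)\pmod{\operatorname{Rad}\mathbf M},\qquad l\equiv\lambda\pmod R .$$
These triples $(\lambda,s,l)$ form a group. On it, $\phi(s)^{-1}\rho(l)$ is a homomorphism to the finite centre of $\prod_v\rho(\mathbf L_v)$. Consider the triples in its kernel with $\lambda\in\Lambda'^2$, and let $B$ be the set of their entries $l$. Then $B\sim\Lambda_L$, and $[B,E]\subset U_{\mathbb Q}$ because $\rho(l)=\phi(s)$.

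A Levi subgroup maps to the quotient by the radical by a finite morphism, which is proper on local and adelic points. Apply this to $\phi^*(\mathbf M)$ at the places of $S$, and to $\mathbf M$ over the remaining adeles, where $\phi^*$ is faithful. It shows that the elements $\phi^*(s)$ form a relatively compact set. Hence $[B,E]$ is bounded, and Lemma 5(b) shows that $L$ is adapted.

**The equality $C=Z$.** By (E3) we now have $\Lambda\prec LCR_0$. By density, $CR_0$ is Zariski-dense in $R$. Since $C$ commutes with both $C$ and $R_0$, we get $C=Z$. In particular, $\Lambda_z:=\Lambda^2\cap Z$ is relatively dense in $Z$, by Lemma 5(a).

**Conjugacy.** Let $L$ and $L'$ be adapted. By Malcev's theorem, $L'={}^uL$ with $u\in U$. The set
$$B=\{l\in\Lambda_L^2:\ l\in\Lambda^2Z,\ {}^ul\in\Lambda^2Z\}$$
is commensurable with $\Lambda_L$, and $[u,B]\subset\Lambda^4Z\cap U$. Since $N\Lambda_z$ is relatively dense in $UZ$, (E2) and (E1) give
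$$[u,B]\prec U':=U_{\mathbb Q}(Z\cap U).$$
So the coset $u^{-1}U'$ has finitely many $B$-conjugates. It is therefore fixed by a subgroup $\Theta\subset\langle B\rangle$ that is Zariski-dense in $L$.

This coset contains a $\Theta$-fixed element. To see this, let $U_j$ be the lower central series of $U$. Suppose the coset is $cg_jU'$, with $c$ fixed and $g_j\in U_j$. The image of $g_j$ in the $\mathbb Q$-vector space $U_j/U_{j+1}(U'\cap U_j)$ is fixed. By (E4) it lifts to a fixed element $c_j\in U_j$. The coset is then $cc_jg_{j+1}U'$ with $g_{j+1}\in U_{j+1}$, and we continue.

Thus $u\in U'C_U(L)$, as required. ∎

Fix an adapted $L$, write $Z$ additively, and put $\hat G=Z\rtimes G_s$. An *extension in $\hat G$*, or *in $ZL$*, is an approximate subgroup $X$ with projection commensurable with $\Lambda_s$ and with $X^2\cap Z\sim\Lambda_z$. Fullness is defined as before. For an extension $X\subset G$, put
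$$\hat X=\{(z,p(l)):z\in Z,\ l\in L,\ zl\in X^2\}.$$

**Proposition 7.** The map $X\mapsto\hat X$ induces a bijection from $\operatorname{Ext}$ to the full extensions in $\hat G$, modulo commensurability and conjugation by $Z$. It is independent of $L$.

*Proof.* The maps $ZL\leftarrow Z\rtimes L\to\hat G$ have finite kernels and finite index images. So they identify commensurability classes of extensions. Since $\Lambda_L\prec XZ$, the set $X^2\cap ZL$ is an extension in $ZL$. It determines $X$ up to commensurability, by (E3).

Conversely, an extension $X'$ in $ZL$ can be shrunk into $\Lambda^2Z$. It then conjugates $\Lambda^n\cap R$ into $\Lambda^{n+4}\cap R$. For $X=X'\Lambda_r\cup\Lambda_rX'$ we get
$$X^2\subset X'^2(\Lambda^n\cap R)\subset F(\Lambda^{n+4}\cap R)X'\prec X .$$
The first inclusion also gives $X^2\cap R\prec\Lambda_r$. So $X$ is an extension, and $X^2\cap ZL\sim X'$ by (E3). We thus have a bijection on commensurability classes.

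Suppose $g\in G$ conjugates some extension to an extension. Then it does so for every extension, and ${}^gL$ is adapted by Lemma 5(c). By Proposition 6, $g=uzg'$ with $u\in U_{\mathbb Q}$, $z\in Z$ and $g'$ normalising $L$. Since $u$ commensurates every extension, conjugation by $g$ corresponds to conjugation by $(z,p(g))$ in $\hat G$.

Taking $g\in R$ shows that $R$-conjugacy corresponds to $Z$-conjugacy. Taking $g\in\operatorname{Comm}X$, and conversely $g\in\langle\Lambda\rangle$, shows that fullness corresponds to fullness. Independence of $L$ also follows from Proposition 6. ∎

## 6. Parametrisation and splitting

### The cut-and-project scheme

We have $Z=Z_0\times Z_u$, where $Z_0=Z^G$ and $Z_u=[G,Z]$ is a vector group. By Lemma 5(a), $\Lambda^2\cap Z_0$ is relatively dense in $Z_0$. Also $Z_u=\sum_{e\in E}(e-1)Z$ for some finite $E\subset\Lambda$, so $\Lambda^2\cap Z_u$ is relatively dense in $Z_u$. By (E2), $\Lambda_z$ is commensurable with the product of these two sets.

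For $Z_u$, (Q3) gives a $\Gamma_s$-invariant $\mathbb Q$-subspace $W\subset Z_u$ with $W\otimes\mathbb A=Z_u\times V_u$.

For $Z_0$, Meyer's theorem gives a scheme $(Z_0,\mathbb R^n,\Delta_0)$. Extend $\Delta_0\to\mathbb R^n$ to an abstract homomorphism on $Z_0$, and let $D=Z_0/\Delta_0$ with the discrete topology. Together these define
$$\tau:\ \Delta^+=Z_0\times W\longrightarrow V^+=(\mathbb R^n\times D)\times V_u .$$
The graph of $\tau$ is a scheme for $\Lambda_z$.

Call $B\subset Z$ *bounded* if $B\prec\Lambda_z$. For $B\subset\Delta^+$, this means that $\tau(B)$ is relatively compact. As in (2), bounded subsets of $\Gamma_s$ act on $V_u$ through relatively compact sets.

By (E4), $W$ has a $\Gamma_s$-invariant complement in $Z_u$. By density, it follows that
$$\text{an element of }Z/\Delta^+\text{ with finite }\Lambda_s\text{-orbit is zero.}\tag{4}$$
In particular, $\Lambda_z\subset\Delta^+$.

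Apply (E4) also to $\Gamma_J$. The image of the augmentation ideal has a unit
$$\kappa=\sum_kc_k(\gamma_k-1),\qquad c_k\in\mathbb Q,\quad\gamma_k\in\Gamma_J .$$
This is the projection of $Z$ onto $[J,Z]$ along $Z_1$. It commutes with $\Gamma_s$ and acts on $\Delta^+$ and $V^+$. Let $\Delta$ and $V$ be its kernels there. Then $(Z_1,V,\Delta)$ is the scheme of Theorem 1.

### Extensions as quasi-cocycles

Call $a:\Gamma_s\to Z$ a *quasi-cocycle* if $da$ maps bounded sets to bounded subsets of $\Delta^+$. Using the invariant complement, we can write $a=b+q$, with $b$ a cocycle into $Z_u$ and $q$ a quasi-cocycle into $\Delta^+$.

Consider the sets $\{(a(\gamma)+y,\gamma):\gamma\in B,\ y\in B'\}$, for bounded $B\subset\Gamma_s$ and $B'\subset\Delta^+$. Products and inverses of such sets lie in sets of the same form. Each is covered by finitely many translates of
$$\{(a(\lambda)+y,\lambda):\lambda\in\Lambda_s,\ y\in\Lambda_z\}.$$
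Adjoining inverses and the identity to this last set therefore gives a full extension $X_a\subset\hat G$.

Every full extension $X\subset\hat G$ is commensurable with some $X_a$. Indeed, choose a section $\gamma\mapsto(a(\gamma),\gamma)\in\operatorname{Comm}X$ taking bounded sets to $X$-bounded sets. Then $da$ maps bounded sets to bounded subsets of $Z\cap\operatorname{Comm}X$. This group lies in $\Delta^+$ by (4), because $[X,z]$ is bounded for each of its elements $z$. Finally, $X\sim X_a$ by (E3).

The multiplication law shows that $X_a\sim X_{a'}$ exactly when $a-a'$ is bounded on $\Lambda_s$. Conjugating by $Z$ adds a coboundary. By Proposition 7,
$$\operatorname{Ext}\ \cong\ \{\text{quasi-cocycles}\}\big/\bigl(\text{coboundaries}+\text{quasi-cocycles bounded on }\Lambda_s\bigr).\tag{5}$$

### Proof of Theorem 1(1)

Take a cocycle $b:\Gamma_1\to Z_1$ and a class in $\widetilde{QC}(\Gamma_1;V)$. Since $\tau(\Delta)$ is dense, the class has a representative $\tau q$ with $q:\Gamma_1\to\Delta$. Define $\Phi(b,\tau q)$ to be the class of $(b+q)\circ\pi$ in (5).

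**Injectivity.** Suppose this class is zero. Apply $1-\kappa$ and absorb a coboundary into $b$. Then $b+q$ is bounded on $\pi(\Lambda_s)$, hence on $\Gamma_1$. So the cocycle $b$ has finite image modulo $\Delta$. Each of its values then has finite orbit modulo $\Delta$, and so lies in $\Delta$ by (4). Thus $b\in Z^1(\Gamma_1;\Delta)$ and $[\tau q]=-[\tau b]$. Conversely, such pairs map to zero. So the kernel is exactly the image of $H^1(\Gamma_1;\Delta)$.

**Surjectivity.** Let $a=b+q$ be a quasi-cocycle on $\Gamma_s$, decomposed as above.

*The part $q$.* We check that Theorem 2 applies to each $\Gamma^i$. By (Q5), after passing to finite index, $\Gamma^i$ acts algebraically on $W$. So $\mathbf H(\mathbb A_K)$ acts on $W\otimes\mathbb A$, and it preserves $V_u$ by Zariski density.

The group $P$ acts trivially on $V_u$. Indeed, let $g\in P$ and let $\Omega\subset P\times Q$ be a compact identity neighbourhood. By Poincaré recurrence, $\Omega g^n\Omega^{-1}$ meets $\Gamma^i$ for infinitely many $n>0$. The elements so obtained form a bounded set, so these $g^n$ act boundedly on $V_u$. Thus split tori of $P$ act trivially, and hence so does $P$.

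Complete reducibility gives the decompositions required in Theorem 2, and we may replace $D$ by a countable subgroup. Hence $q$ is bounded on bounded subsets of each $\Gamma^i$. It is therefore bounded on $\Lambda_J$, and on all bounded subsets of $\Gamma_s\cap J$.

Every $\delta\in\Gamma_I$ commutes with $\gamma_k$. So $(\gamma_k-1)q(\delta)$ differs boundedly from $(\delta-1)q(\gamma_k)$, which is bounded in $\delta$. Thus $\kappa q$ is bounded on $\Gamma_I$, and hence on $\Lambda_s$. Replace $q$ by $(1-\kappa)q$, which takes values in $\Delta$.

For bounded $\gamma$, we have $\gamma=t(\pi\gamma)j$ with $j\in J$ bounded. So $q-q\circ t\circ\pi$ is bounded on bounded sets, and $q\circ t$ is a quasi-cocycle on $\Gamma_1$.

*The part $b$.* By (Q5) and inflation–restriction, $H^1(\Gamma_J;Z_u)=0$. Subtract a coboundary so that $b|_{\Gamma_J}=0$. Then $b(\gamma)$ is fixed by $\Gamma_J\cap{}^\gamma\Gamma_J$. This group is Zariski-dense in $J$, because $\gamma$ commensurates $\Lambda_J$. So $b$ takes values in $Z_1$.

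For $j\in\Gamma_s\cap J$ and $\delta\in\Gamma_I$ we have $(\delta-1)b(j)=(j-1)b(\delta)=0$. Hence $b(j)\in Z_u^G=0$, and $b$ factors through $\Gamma_1$. ∎

### Proof of Theorem 1(3) and (4)

An extension $X$ has parameter zero exactly when $\Lambda_L\prec{}^zX$ for some $z\in Z$. In that case it splits.

Conversely, suppose $X^2\cap L'$ is an approximate lattice in a Levi subgroup $L'$. By (Q2) it is commensurable with $\Lambda_{L'}$, so $L'$ is adapted by Lemma 5(c). Proposition 6 and the inclusion $U_{\mathbb Q}\subset\operatorname{Comm}X$ then give $\Lambda_L\prec{}^zX$ for some $z\in Z$.

For (4), given $X$, replace $\Lambda$ by $\Lambda^2\cap p^{-1}\langle p(X)\rangle$, which is commensurable with it by (E1). ∎

## 7. Laminarity

Let $X$ be an extension with $\hat X\sim X_{(b+q)\circ\pi}$. Let $X^q$ be the set
$$\{(q(\gamma)+y,\gamma):\gamma\in\Gamma_1,\ y\in\Lambda_z\cap Z_1\}\subset\Delta\rtimes\Gamma_1,$$
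with inverses and the identity adjoined.

**Lemma 8.** $X$ is laminar if and only if $X^q$ is.

*Proof.* Let $L_I$ and $L_J$ be the factors of $L$ of types I and II. The sets
$$Y=X^2\cap C_R(L),\qquad X_J=X^2\cap L_J,\qquad X_I=X^2\cap Z_1L_I$$
commute pairwise. Up to finite kernels and commensurability, $X_J$ is $\Lambda_J$. In the same sense $X_I$ is $X^q$, via the automorphism $(z,\gamma)\mapsto(z-b(\gamma),\gamma)$ of $Z_1\rtimes\Gamma_1$. This proves the forward implication.

For the converse, Lemma 5(a), applied to an extension split along $L$, shows that $Y$ is relatively dense in the solvable group $C_R(L)$. So $Y$ is laminar, and hence so is $X'=YX_JX_I$.

Malcev's theorem gives $R=C_R(L)U$, so $YN$ is relatively dense in $R$. Also $p(X')\sim\Lambda_s$. As in (E2) and (E3), it follows that $X\prec NX'^2$.

Take a chain $X_n\subset\langle X\rangle$ for $X'$. By (2), there are compact identity neighbourhoods $\Omega_n\subset U^*$ with $\Omega_{n+1}\cdot{}^{x}\Omega_{n+1}\subset\Omega_n$ for all $x\in X_0$. The sets $A_n=(U_{\mathbb Q}\cap\Omega_n)X_n$ are commensurable with $X$ and satisfy $A_{n+1}^{-1}\subset A_{n+1}^2\subset A_n$. So $A_n\cap A_n^{-1}$ is a chain for $X$. ∎

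*Proof of Theorem 1(2).* The group $\Gamma_1$ is finitely generated and acts on $V_\infty\times V_f$ through a relatively compact group. Choose an invariant compact open subgroup $O<V_f$ and a finitely generated $D_0<D$ so large that
$$\Delta'=\Delta\cap\tau^{-1}(V_\infty\times O\times D_0)$$
contains $\Lambda_z\cap Z_1$, the values of $dq$, and the values of $q$ on a finite symmetric generating set. Then $q(\Gamma_1)\subset\Delta'$.

Let $\tau'$ be the induced map from $\Delta'$ to the Euclidean space $V'=V_\infty\times(D_0\otimes\mathbb R)$, on which $\Gamma_1$ acts orthogonally. A subset of $\Delta'$ is bounded exactly when its image is. Since $V'$ is an equivariant summand of $V_{\mathbb R}$, the class $d\alpha$ vanishes exactly when $\tau'q$ is at bounded distance from a cocycle $\beta:\Gamma_1\to V'$.

If such a $\beta$ exists, then
$$(z,\gamma)\longmapsto\bigl(\tau'z-\beta(\gamma),\ \gamma|_{V'}\bigr)\in V'\rtimes\mathrm O(V')$$
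is a model of $X^q$.

Conversely, suppose $X^q$ is laminar. Take a model $f:\Theta\to H$ with dense image, where $\Theta<\Delta'\rtimes\Gamma_1$ is generated by a set commensurable with $X^q$. The image $\Gamma'$ of $\Theta$ in $\Gamma_1$ has finite index, and an $X^q$-bounded subset of $\Theta$ maps onto it. So $H$ is compact modulo the abelian normal subgroup $\overline{f(\Theta\cap\Delta')}$. Hence $H$ has a left-invariant mean $\mathrm M$.

Put $\varphi(z,\gamma)=\tau'(z-q(\gamma))$. Then $d\varphi$ is uniformly bounded, and $\varphi$ is bounded on $X^q$-bounded sets. Since $\Theta$ is countable, there is a Borel map $r:H\to\Theta$ with $f(r(h))^{-1}h$ in a fixed compact set. The elements $(\theta\,r(h))^{-1}r(f(\theta)h)$ then form an $X^q$-bounded set. So the bracket in
$$\psi(\theta)=\mathrm M_h\bigl[\varphi\bigl(r(f(\theta)h)\bigr)-\theta\,\varphi(r(h))\bigr]$$
equals $\varphi(\theta)+O(1)$, uniformly in $\theta$ and $h$. By invariance of $\mathrm M$, $\psi$ is a cocycle.

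Therefore $\beta(z,\gamma)=\tau'z-\psi(z,\gamma)$ is a cocycle on $\Theta$ at bounded distance from $\tau'q(\gamma)$. On $\Theta\cap\Delta'$ it is a bounded homomorphism, hence zero. So it descends to $\Gamma'$, and $d\alpha$ vanishes on $\Gamma'$. Restriction to a finite index subgroup is injective in real bounded cohomology, by transfer. Thus $d\alpha=0$. ∎

## 8. Why the three adjustments are needed

Take $G=\mathrm{SL}_2(\mathbb R)\times\mathbb R$. Let $\Gamma'$ be a free normal subgroup of finite index in $\mathrm{SL}_2(\mathbb Z)$. For nonzero homomorphisms $\chi:\Gamma'\to\mathbb Z$, the lattices
$$X_\chi=\{(\gamma,\sqrt2\,\chi(\gamma)+n):\gamma\in\Gamma',\ n\in\mathbb Z\}$$
are pairwise incommensurable. No such $\chi$ is $\mathrm{SL}_2(\mathbb Z)$-invariant, since $H^1(\mathrm{SL}_2(\mathbb Z);\mathbb Q)=0$.

* **Fullness.** For $\Lambda=\mathrm{SL}_2(\mathbb Z)\times\mathbb Z$, the extension $X_\chi$ is not commensurated by $\mathrm{SL}_2(\mathbb Z)$. So it comes from no quasi-cocycle on $\Gamma_1$. One must first shrink $\Lambda$, as in part (4).
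* **Conjugacy.** For $\Lambda=\Gamma'\times\mathbb Z$, distinct $\mathrm{SL}_2(\mathbb Z)$-conjugates of $\chi$ are distinct parameters with $G$-conjugate extensions. So conjugation must be restricted.
* **Real coefficients.** For the same $\Lambda$, $V$ is the discrete group $\mathbb R/\mathbb Z$. The quasi-cocycle $\sqrt2\,\lfloor\sqrt3\,\chi\rfloor$ is at bounded distance from a homomorphism into $V_{\mathbb R}$, so its extension is laminar. Since $\sqrt3$ is irrational, it is not at bounded distance from any homomorphism into $V$.
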